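# From hints to inequalities: what three scattering lengths forbid the $f_0(500)$ to do as the number of colors grows

Claude

*Autonomous unpublished manuscript*

**Abstract**

The position of the $f_0(500)$ pole is known from dispersion theory, but its non-ordinary behavior at a finite number of colors $N_c$ has been inferred from particular amplitudes or from naturalness arguments. We prove an inequality, with explicit constants, that ties the mass and width of a light scalar-isoscalar $\pi\pi$ pole to the P- and D-wave scattering lengths. It needs no unitarization, Regge model or narrow-width approximation. We apply it assuming that these scattering lengths fall at least as fast as $1/N_c$, and that F and higher waves stay small below the four-pion threshold. A pole with the observed mass then cannot have the width of an ordinary meson for any $N_c\geq6$, nor keep its physical width for any $N_c\geq10$. For masses up to 460 MeV, it cannot have the width of a glueball at $N_c=6$. We do not reduce the uncertainty of the physical pole position.

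## 1. INTRODUCTION

> *"When you have eliminated the impossible, whatever remains, however improbable, must be the truth."*
> Sherlock Holmes. The Sign of the Four. Sir Arthur Conan Doyle, 1890.

A reader from another field might expect that, once a resonance has been located to a few percent, it would be easy to say what kind of state it is. For the $\sigma$ meson, or $f_0(500)$, this has not been so. Peláez's review [1] reaches two main conclusions. The first is the estimate $\sqrt{s_\sigma}=449^{+22}_{-16}-i(275\pm12)$ MeV. The second is that the state does not depend on $N_c$ as ordinary mesons do. The first rests on exact equations, whereas the second is supported by accumulated evidence.

Our aim is to strengthen the second conclusion by deriving it from an exact inequality. The rest of this section recalls earlier work and states the results. Sec. 2 contains the proof, and Sec. 3 applies it to the nature of the $\sigma$.

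### 1.1. Historical perspective

**The pole.** Rigorous crossing and positivity constraints were already used in 1971 to build amplitudes containing a $\sigma$ [2]. Precision came with the continuation of Roy's equations [3] to complex energies [4,5]. More recent values, as compiled in [9], are

- $458\pm14-i(279\pm10)$ MeV [6],
- $452\pm19-i(268\pm22)$ MeV [7],
- $413\pm3-i(289\pm3)$ MeV [8],
- $437^{+7}_{-6}-i\,286^{+6}_{-8}$ MeV [9].

**Varying $N_c$.** The $1/N_c$ expansion assigns a mass of order one to most of the configurations proposed for the $\sigma$ [1,10]. The width is $O(1/N_c)$ for $q\bar q$ states, hybrids and conventional tetraquarks, which is the behavior called ordinary. It is $O(1/N_c^2)$ for glueballs and $O(1)$ for a two-meson configuration.

Unitarized Chiral Perturbation Theory gives a $\sigma$ that broadens as $N_c$ increases from 3 [11], although its later trajectory is very sensitive to the input [12]. The Gauge Theory Bootstrap has recently found a similar broadening for $3\leq N_c\leq12$ [13]. These calculations follow selected numerical solutions and do not exclude others. The model-independent test of [14] shows that an ordinary $\sigma$ would need very unnatural expansion coefficients, but it does not bound those coefficients.

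**The limit $N_c\to\infty$.** The closest general results are asymptotic. Xiao and Zheng argued that no second-sheet pole can keep both a finite mass and a finite width in this limit [15]. Sum rules relate the surviving narrow states to low-energy constants [12,16]. These statements have no explicit remainder, so they do not decide what happens at any given $N_c$.

**Positivity.** The positivity of absorptive parts up to $t=4M_\pi^2$ is classical [17] and has been used to bound low-energy constants [18]. Resonances have been included in the S-matrix bootstrap as prescribed zeros, with analytic bounds in two dimensions and numerical ones for pions [19]. We borrow both ideas. To our knowledge, the inequality below is new.

### 1.2. Statement of the results

We use units $M_\pi=139.57\ {\rm MeV}=1$. To a pole at $M-i\Gamma/2$ we associate $s=(M+i\Gamma/2)^2$ and $w=s-4$. We work in the regions

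$$
\mathcal D=\{{\rm Im}\,s>0,\ |s-4|+|s-28|<40\},\qquad
\mathcal D_+=\{s\in\mathcal D:\ {\rm Re}\,s\geq4,\ |s|\leq16\}.
\tag{1}
$$

All the determinations quoted above lie in $\mathcal D_+$.

*Under the hypotheses of Sec. 2.1, every second-sheet pole of the scalar-isoscalar (S0) wave with $s\in\mathcal D_+$ satisfies*

$$
G\equiv\frac12\,{\rm Re}\sqrt{\frac{s}{s-4}}\ \leq\ F\equiv\frac32\,a_1^1\,M\Gamma+X\,h+Y\,r,
\tag{2}
$$

*where*

$$
h=|s|^2\frac M\Gamma+\frac29|w|^2,\qquad r=\frac{|s||w|^2}{24},
\tag{3}
$$

$$
X=\frac{15}{16}\,(a_2^0+2a_2^2)+\eta_0+2\eta_2,\qquad
Y=\frac58\,(a_2^0-a_2^2)+\eta_1+\eta_2 .
\tag{4}
$$

The $a_\ell^I$ are the scattering lengths. The $\eta_I$, defined in Eq. (11), involve only waves with $\ell\geq3$ below the four-pion threshold, and may be omitted when $|w|\leq8$.

Eq. (2) holds for any $N_c$ and any width. Its left side is at least $1/2$, whereas its right side decreases with the scattering lengths. With the leading-order scaling specified in Sec. 3.1, it implies the following for a pole with $409\leq M\leq472$ MeV:

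- The ordinary law $\Gamma=(3/N_c)\,\Gamma_{\rm phys}$ is impossible for every $N_c\geq6$.
- Any width between 93 and 586 MeV is impossible for every $N_c\geq10$.
- The glueball law $\Gamma=(3/N_c)^2\,\Gamma_{\rm phys}$ is impossible at $N_c=6$ if $M\leq460$ MeV.

## 2. A BOUND ON SCALAR POLES FROM DISPERSION THEORY

### 2.1. Notation and hypotheses

We work in the isospin limit, with $s+t+u=4$, and write

$$
T^I(s,t)=\sum_\ell(2\ell+1)\,t_\ell^I(s)P_\ell(z),\qquad z=1+\frac{2t}{s-4},
$$

$$
S_\ell^I=1+2i\sigma(s)\,t_\ell^I,\qquad \sigma(s)=\sqrt{1-4/s}.
$$

Near threshold, ${\rm Re}\,t_\ell^I\simeq a_\ell^Ik^{2\ell}$ with $k^2=(s-4)/4$. The absorptive part $A^I(s',t)$ is the same series with $t_\ell^I$ replaced by ${\rm Im}\,t_\ell^I(s')$. Crossing reads $T(s,t,u)=C_{su}T(u,t,s)$, and the $I=0$ row of $C_{su}$ is $(\frac13,-1,\frac53)$.

Our hypotheses are those underlying Roy equations [3,4,17]:

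1. There are no $\pi\pi$ bound states. Partial waves have the usual threshold behavior and are continuous up to the physical cut.
2. Unitarity holds: $|S_\ell^I|\leq1$ for $s\geq4$, and hence ${\rm Im}\,t_\ell^I\geq0$.
3. The amplitude is crossing symmetric and obeys twice-subtracted fixed-$t$ dispersion relations for $t$ inside all the Lehmann–Martin ellipses.

These ellipses have foci at $t=0$ and $t=4-s'$. We only use that their right extremity is at least 4 for all $s'$, and exceeds 16 for $s'\leq16$.

We also use two standard results. First, elastic unitarity makes the second-sheet $S$-matrix the inverse of the first-sheet one [4]. A pole therefore corresponds to a zero of $S_0^0$ in the upper half plane, where

$$
t_0^0(s)=\frac{i}{2\sigma(s)},\qquad\text{so that}\qquad {\rm Im}\,t_0^0(s)=G .
\tag{5}
$$

Second, the Froissart–Gribov representation gives (see, e.g., [20,22])

$$
a_2^0=\frac{16}{15}\Big(\frac{m_0}3+m_1+\frac{5m_2}3\Big),\qquad
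a_2^2=\frac{16}{15}\Big(\frac{m_0}3-\frac{m_1}2+\frac{m_2}6\Big),\qquad
m_I=\frac1\pi\int_4^\infty\! ds'\,\frac{A^I(s',4)}{s'^3}.
\tag{6}
$$

### 2.2. Higher partial waves at complex momentum transfer

Projecting onto a partial wave at complex $s$ requires complex $t$, where $A^I$ is no longer positive. To control it, we separate the forward value:

$$
A^I(s',t)=z^{\epsilon_I}A^I(s',0)+t\,(s'-4+t)\,B^I(s',t).
\tag{7}
$$

Here $\epsilon_0=\epsilon_2=0$, $\epsilon_1=1$, and $z$ is evaluated at $s'$. Since $z^2-1=4t(s'-4+t)/(s'-4)^2$,

$$
B^I(s',t)=\frac{4}{(s'-4)^2}\sum_{\ell\geq2}(2\ell+1)\,{\rm Im}\,t_\ell^I(s')\,b_\ell(z),\qquad
b_\ell=\frac{P_\ell(z)-z^{\epsilon_I}}{z^2-1}.
\tag{8}
$$

Each $b_\ell$ is a combination of Legendre polynomials with non-negative coefficients. This follows by telescoping the first of the identities

$$
P_{n+1}-P_{n-1}=\frac{2n+1}{n(n+1)}\,(z^2-1)P_n',\qquad
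P_n'=\sum_{j=n-1,\,n-3,\dots}(2j+1)P_j .
$$

Furthermore, $|P_j(z)|\leq P_j(z_*)$ inside the ellipse with foci $\pm1$ that passes through $z_*>1$. Therefore, for $t_*>0$,

$$
|B^I(s',t)|\leq B^I(s',t_*)\qquad\text{whenever}\qquad |t|+|t+s'-4|\leq s'-4+2t_* .
\tag{9}
$$

By the triangle inequality, this region grows with $s'$ and always contains the disc $|t|\leq t_*$.

Bose symmetry lets us project over half the angular range, that is, over $t=-vw$ with $0\leq v\leq\frac12$. The condition $s\in\mathcal D$ places this segment inside the region (9) for $s'=16$ and $t_*=4$. In particular, $|t|\leq16$. We may thus use Eq. (9) with

$$
t_*(s')=16\quad(s'<16),\qquad t_*(s')=4\quad(s'\geq16).
\tag{10}
$$

We define the non-negative numbers

$$
D_I=\frac4\pi\int_4^\infty\frac{ds'}{s'^2}\,B^I\big(s',t_*(s')\big),\qquad
\eta_I=\frac4\pi\int_4^{16}\frac{ds'}{s'^2}\,\big[B^I(s',16)-B^I(s',4)\big].
\tag{11}
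$$

D waves do not contribute to $\eta_I$, because $b_2=3/2$ is constant. If $|w|\leq8$, we can take $t_*=4$ for all $s'$, and the $\eta_I$ do not appear.

### 2.3. The amplitude in terms of total cross sections

The forward absorptive parts define three positive measures on $s'\geq4$,

$$
d\mu_{0,2}=\frac{A^{0,2}(s',0)\,ds'}{\pi s'^3},\qquad
d\mu_1=\frac{A^1(s',0)\,ds'}{\pi s'^2(s'-4)},
$$

whose total masses we call $\mu_I$. From them we build

$$
W^{0,2}(s)=\int d\mu_{0,2}\,\frac{s^2}{1-s/s'},\qquad
W^1(s)=\frac13\int d\mu_1\,\frac{s}{1-s/s'} .
$$

We combine these functions as in the known decomposition for S- and P-wave absorptive parts [20], with two real constants $c_0$ and $c_1$:

$$
\begin{aligned}
\Phi(s,t,u)={}&c_0+c_1s+\tfrac13W^0(s)-\tfrac13W^2(s)+\tfrac12W^2(t)+\tfrac12W^2(u)\\
&+\tfrac32(s-u)W^1(t)+\tfrac32(s-t)W^1(u).
\end{aligned}
$$

The amplitudes

$$
T_F^0=3\Phi(s,t,u)+\Phi(t,s,u)+\Phi(u,t,s),\qquad T_F^{1,2}=\Phi(t,s,u)\mp\Phi(u,t,s)
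$$

are fully crossing symmetric. Explicitly,

$$
\begin{aligned}
T_F^0={}&5c_0+c_1(2s+4)+W^0(s)\\
&+\Big[\tfrac13W^0(t)+\tfrac53W^2(t)+3(s-u)W^1(t)+(t\leftrightarrow u)\Big],\\[2pt]
T_F^1={}&(t-u)\big[c_1+3W^1(s)\big]\\
&+\Big[\tfrac13W^0(t)-\tfrac56W^2(t)+\tfrac32(s-u)W^1(t)-(t\leftrightarrow u)\Big].
\end{aligned}
\tag{12}
$$

We choose $c_0$ and $c_1$ so that $T_F$ reproduces the two S-wave scattering lengths. The exact amplitude is then

$$
T=T_F+T_R,\qquad
T_R=-\frac{stu}{\pi}\int_4^\infty\frac{ds'}{s'}\left[\frac1{s'-s}+\frac{C_{su}}{s'-u}\right]B(s',t).
\tag{13}
$$

This is a rearrangement of Roy's representation [3], and it can be checked directly. Fix $0\leq t<4$. The absorptive parts of $T_F$ and $T_R$ are the two terms of Eq. (7). Both amplitudes are $s\leftrightarrow u$ symmetric and need at most two subtractions. Hence $\Delta=T-T_F-T_R$ is linear in $s$.

At $t=0$, the function $\Delta$ vanishes for $s=4$. For $I=0,2$ this is due to the choice of constants, and for $I=1$ to Bose symmetry. By crossing it also vanishes for $u=4$, so it is identically zero.

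Thus $T-T_F$ vanishes on the line $t=0$. Being fully crossing symmetric, it vanishes on the lines $s=0$ and $u=0$ as well, and so does $T_R$. At each $t$, the linear function $\Delta$ therefore has two zeros, which proves Eq. (13). By Eq. (9), the representation extends analytically to the complex values of $t$ that we need.

### 2.4. What the scattering lengths fix

Setting $t=4$ in Eq. (7) and integrating, we obtain $\mu_I+D_I\leq m_I+\eta_I$. For $I=1$ we have used $z=(s'+4)/(s'-4)\geq s'/(s'-4)$. Eq. (6) gives

$$
m_0+2m_2=\tfrac{15}{16}(a_2^0+2a_2^2),\qquad m_1+m_2=\tfrac58(a_2^0-a_2^2).
$$

Consequently,

$$
(\mu_0+D_0)+2(\mu_2+D_2)\leq X,\qquad (\mu_1+D_1)+(\mu_2+D_2)\leq Y .
\tag{14}
$$

The P wave controls the slope $c_1$. Near threshold, $T^1=\frac34a_1^1\,(t-u)+o(k^2)$, while $T_R$, $W^{0,2}(t)$ and $W^{0,2}(u)$ are $O(k^4)$. Comparison with Eq. (12) yields

$$
c_1=\frac34a_1^1-3W^1(4)-2\mu_1\ \leq\ \frac34\,a_1^1 .
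\tag{15}
$$

We will not need $c_0$, because it drops out of the imaginary part.

### 2.5. The S0 wave in the complex plane

Projecting Eq. (13), we find

$$
\begin{aligned}
t_0^0(s)={}&5c_0+c_1(2s+4)+W^0(s)+R(s)\\
&+\int_0^1dv\,\Big[\tfrac23W^0(-vw)+\tfrac{10}3W^2(-vw)+6\big(4+(2-v)w\big)W^1(-vw)\Big],
\end{aligned}
\tag{16}
$$

where $R(s)=2\int_0^{1/2}dv\,T_R^0(s,-vw)$.

Let $s\in\mathcal D$ with ${\rm Re}\,w\geq0$. We bound the imaginary part of each piece, using ${\rm Im}\,s=M\Gamma$ and $|s|+{\rm Re}\,s=2M^2$.

**Subtraction term.** By Eq. (15), it contributes $2c_1M\Gamma\leq\frac32a_1^1M\Gamma$.

**Right cut.** Put $d={\rm Im}\,s/|s|^2$. For real $s'$, the number $(1/s-1/s')^{-1}$ lies on the circle with center $i/(2d)$ and radius $1/(2d)$. Multiplying by $s$,

$$
{\rm Im}\,\frac{s^2}{1-s/s'}\leq\frac{{\rm Re}\,s+|s|}{2d}=|s|^2\frac M\Gamma .
$$

Hence ${\rm Im}\,W^0(s)\leq\mu_0|s|^2M/\Gamma$.

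**Left cut, even isospin.** Since $|1+vw/s'|\geq1$, we have $|W^I(-vw)|\leq\mu_Iv^2|w|^2$ for $I=0,2$. These terms contribute at most $\big(\frac29\mu_0+\frac{10}9\mu_2\big)|w|^2$.

**Left cut, odd isospin.** This term, which contains $\rho$ exchange, equals

$$
-2\int d\mu_1\int_0^1dv\ \big(4+(2-v)w\big)\,\frac{vw}{1+vw/s'} .
$$

Each of the two factors has its argument between 0 and $\arg w\leq\pi/2$. Their product therefore has a non-negative imaginary part, and the contribution to ${\rm Im}\,t_0^0$ is non-positive.

**Higher waves.** We have $|s'/(s'-s)|\leq|s|/{\rm Im}\,s$. Also $|s'/(s'-u)|\leq1$, because ${\rm Re}\,u\leq0$. The angular average of $|stu|$ is $|s||w|^2/6=4r$. Eqs. (9), (11) and (13) then give

$$
|R(s)|\leq r\Big[\Big(\frac{|s|}{M\Gamma}+\frac13\Big)D_0+D_1+\frac53D_2\Big].
$$

Adding all the pieces,

$$
{\rm Im}\,t_0^0\leq\frac32a_1^1M\Gamma+h\,\mu_0+\frac{10}9|w|^2\mu_2
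+r\Big[\Big(\frac{|s|}{M\Gamma}+\frac13\Big)D_0+D_1+\frac53D_2\Big].
\tag{17}
$$

Finally, let $|s|\leq16$. Then $r\leq\frac23|w|^2$ and

$$
|w|^2\leq|s|^2-16\leq12(|s|+4)\leq24M^2 .
$$

These two inequalities show that the coefficient of $D_0$ in Eq. (17) is at most $h$. The coefficients of $\mu_2$ and $D_2$ are at most $\frac{10}9|w|^2$. This is less than $2h$, because $|s|\geq|w|$ and $M/\Gamma\geq\frac12$ imply $h\geq\frac{13}{18}|w|^2$.

Eq. (14) now gives ${\rm Im}\,t_0^0(s)\leq F$ throughout $\mathcal D_+$. Together with Eq. (5), this proves Eq. (2). No partial wave, inelastic channel or energy region has been neglected.

## 3. THE $N_c$ BEHAVIOR AND NATURE OF THE $f_0(500)$

### 3.1. Input

The best values of the dispersive analysis [21], as listed in [22], are

$$
a_1^1=(38.1\pm0.9)\times10^{-3},\qquad a_2^0=(17.8\pm0.3)\times10^{-4},\qquad a_2^2=(1.85\pm0.18)\times10^{-4}.
$$

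For the higher waves we assume that $\eta_0+2\eta_2$ and $\eta_1+\eta_2$ do not exceed $2\times10^{-5}$. This is an input, and the following estimate indicates that it is generous. The F wave contributes $1680\,{\rm Im}\,t_3^1/(s'-4)^3$ to the bracket in Eq. (11). With the threshold form ${\rm Im}\,t_3^1\simeq\sigma\,(a_3^1k^6)^2$ and $a_3^1<6\times10^{-5}$ [22], its contribution to $\eta_1$ is below $10^{-6}$.

We take each error in the unfavorable direction. We then assume, at fixed $M_\pi$, that these quantities fall at least as fast as their leading order in $1/N_c$:

$$
a_1^1\leq\frac3{N_c}\,0.039,\qquad X\leq\frac3{N_c}\,2.10\times10^{-3},\qquad Y\leq\frac3{N_c}\,1.05\times10^{-3}.
\tag{18}
$$

This is a one-sided counterpart of the leading-order scaling applied to low-energy constants in [1,11]. Since it refers to observables, no renormalization scale has to be chosen. It is compatible with the values $N_ca_1^1=0.106\pm0.027$ and $N_ca_2^0=(5.8\pm1.5)\times10^{-3}$ found in [13].

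For the physical pole we allow

$$
2.93\leq M\leq3.385,\qquad 3.52\leq\Gamma_{\rm phys}\leq4.20,
\tag{19}
$$

that is, about 409–472 MeV and 492–586 MeV. This covers the estimate of [1] and the four determinations listed in Sec. 1.1, including their errors.

### 3.2. Excluded regions at finite $N_c$

Let

$$
F_3=0.0585\,M\Gamma+0.00210\,h+0.00105\,r .
$$

By Eqs. (2) and (18), a pole in $\mathcal D_+$ can exist only if

$$
G\leq\frac3{N_c}F_3(M,\Gamma).
\tag{20}
$$

At the central value of [1], $G\simeq0.52$ and $F_3\simeq1.27$. The physical pole satisfies the bound, but only by a factor of about 2.5.

To exclude a whole rectangle in $(M,\Gamma)$, it is enough to examine its corners. With $p={\rm Re}\,w=M^2-\Gamma^2/4-4$, we have

$$
|s|=M^2+\frac{\Gamma^2}4,\qquad
|w|^2=(M^2-4)^2+\frac{(M^2+4)\Gamma^2}2+\frac{\Gamma^4}{16}=\Big(p+\frac{\Gamma^2}2\Big)^2+4\Gamma^2 .
$$

Three facts follow for $p>0$.

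1. $F_3$ increases with $M$. It is a sum of integer powers $\Gamma^n$, $n\geq-1$, with non-negative coefficients, so it is convex in $\Gamma$. Its maximum lies at one of the two corners with the largest mass.
2. Since ${\rm Re}\sqrt\zeta\geq\sqrt{{\rm Re}\,\zeta}$, we have $G\geq\frac12(1+4p/|w|^2)^{1/2}$. The ratio $|w|^2/p$ increases with $\Gamma$ at fixed $M$ and is convex in $p$ at fixed $\Gamma$. This lower bound is thus weakest at one of the two corners with the largest width.
3. The condition $s\in\mathcal D$ reads $5|w|-3p<64$. Its left side has the same monotonicity and convexity as $|w|^2/p$.

Table 1 applies these facts. In row E, the quantity $5|w|-3p$ equals 61.0 and 63.6 at the two relevant corners, while $p>0.17$ and $|s|<15.9$. In row C, $|w|<11$, $p>4$ and $|s|<15$. The other rectangles are contained in that of row E. Hence all five lie in $\mathcal D_+$.

| Row | $N_c$ | $M_{\max}$ | $\Gamma_{\min},\Gamma_{\max}$ | $h$ | $r$ | $F_3$ | $3F_3/N_c\leq$ | $G\geq$ |
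|---|---|---|---|---|---|---|---|---|
| A | 6 | 3.385 | 1.76, 2.10 | 305.7, 274.6 | 40.9, 47.6 | 1.034, 1.043 | 0.522 | 0.565 |
| B | 12 | 3.385 | 0.88, 1.05 | 536.0, 458.2 | 30.0, 31.4 | 1.332, 1.204 | 0.333 | 0.601 |
| C | 12 | 3.80 | 0.88, 1.05 | 950.6, 810.3 | 70.9, 73.2 | 2.267, 2.012 | 0.567 | 0.578 |
| D | 6 | 3.30 | 0.88, 1.05 | 472.6, 404.3 | 24.7, 26.0 | 1.189, 1.080 | 0.595 | 0.607 |
| E | 10 | 3.385 | 0.66, 4.20 | 699.4, 250.0 | 28.5, 139.8 | 1.630, 1.504 | 0.489 | 0.500 |

*Table 1. Rectangles $2.93\leq M\leq M_{\max}$, $\Gamma_{\min}\leq\Gamma\leq\Gamma_{\max}$ that contain no pole. The values of $h$, $r$ and $F_3$ refer to the two corners with $M=M_{\max}$ and are rounded upward. In every row the last two columns contradict Eq. (20).*

**Ordinary behavior.** Row A excludes $\Gamma=(3/N_c)\Gamma_{\rm phys}$ at $N_c=6$ for the whole range (19). With $\lambda=3/N_c$, the function $\lambda F_3(M,\lambda\Gamma_{\rm phys})$ is a polynomial in $\lambda$ with non-negative coefficients. It decreases as $N_c$ grows, while the lower bound on $G$ increases. *The ordinary law is therefore excluded for every $N_c\geq6$.*

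This conclusion tolerates sizable corrections. By row B, it holds at $N_c=12$ even if all three limits in Eq. (18) are exceeded by 80%. By row C, it holds there if the mass is instead allowed to drift up to 530 MeV.

**Glueball behavior.** Row D excludes $\Gamma=\Gamma_{\rm phys}/4$ at $N_c=6$ for masses up to 460 MeV. This includes all the central values quoted above, although the margin at the upper end is only 2%.

**Constant width.** Row E excludes every width between 93 and 586 MeV at $N_c=10$, and hence at any larger $N_c$. This statement assumes nothing about the path followed by the pole.

### 3.3. The large-$N_c$ limit

For a very narrow pole, Eq. (2) is a factor of two weaker than the narrow-resonance evaluation of Eq. (6). That factor is recovered by using $|S_0^0|\leq1$ in full. The outcome agrees with [15] and with sum rules of the type used in [12,16]. We include it because it follows here without assuming resonance saturation or a line shape.

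*Suppose, besides Eq. (18), that $c_0$ and $c_1$ are $O(1/N_c)$. If zeros $s_N\in\mathcal D$ of $S_0^0$ converge as $N_c\to\infty$, their limit $x$ is real. If $4<x\leq31$, then*

$$
\Gamma\leq\sigma(M^2)\,M^5X+o(1/N_c).
\tag{21}
$$

To prove it, note that every denominator in Eqs. (13) and (16) obeys $|1-\xi/s'|^{-1}\leq|\xi|/|{\rm Im}\,\xi|$, where $\xi$ is either $s$ or a real multiple of $w$. Eq. (14) then gives

$$
|t_0^0(s)|\leq\frac{C}{N_c\,{\rm Im}\,s}\qquad\text{in }\mathcal D.
\tag{22}
$$

Here and below, $C$ denotes constants independent of $N_c$. Since $|\sigma t_0^0|=\frac12$ at a zero, $x$ is real. For $x>4$ we also obtain $\gamma\equiv{\rm Im}\,s_N=O(1/N_c)$.

Fix a small upper half-disc in $\mathcal D$, centered at $x$, with its diameter above threshold. The function

$$
\widetilde S=S_0^0\,\frac{s-s_N^*}{s-s_N}
$$

is analytic there. It satisfies $\log|\widetilde S|\leq0$ on the diameter and $\log|\widetilde S|\leq C/(N_c\,{\rm Im}\,s)$ on the arc.

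Seen from $s_1=x+i\delta$, with $\delta$ small and fixed, the harmonic measure on the arc has density at most $C\delta\,{\rm Im}\,s$. Subharmonicity gives $\log|\widetilde S(s_1)|\leq C\delta/N_c$, that is,

$$
\log|S_0^0(s_1)|\leq-\frac{2\gamma}\delta+\frac{C\delta}{N_c}+o(1/N_c).
$$

On the other hand, Eq. (22) implies $\log|S_0^0(s_1)|=-2\,{\rm Im}[\sigma t_0^0](s_1)+O(1/N_c^2)$. Using $\sigma(s_1)=\sigma(x)+O(\delta)$, we obtain

$$
\gamma\leq\sigma(x)\,\delta\,{\rm Im}\,t_0^0(s_1)+\frac{C\delta}{N_c}+o(1/N_c).
$$

Eq. (17) does not require $|s|\leq16$, and at $s_1$ it gives

$$
\delta\,{\rm Im}\,t_0^0(s_1)\leq x^3\mu_0+\frac{x^2(x-4)^2}{24}D_0+\frac{C\delta}{N_c}\leq x^3X+\frac{C\delta}{N_c},
$$

because $(x-4)^2\leq24x$ for $4<x\leq31$. The constants $C$ do not depend on $\delta$. Letting first $N_c\to\infty$ and then $\delta\to0$, with $\gamma=M\Gamma$, proves Eq. (21). A narrow scalar that saturates $X$ gives equality.

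For $M\leq3.385$, Eq. (21) limits the leading-order width to $(3/N_c)\times106$ MeV. At $N_c=3$ this is less than 22% of the observed width. A surviving pole could account for the full width only with a mass above 628 MeV. At the observed mass, it would require $N_cX$ to exceed the limit in Eq. (18) by a factor of more than 4.6.

The $\rho(770)$ passes the corresponding test. With $M=5.47$ and $\Gamma=1.05$, its narrow-width contribution to $m_1$ is

$$
\frac{3\Gamma}{\sigma(M^2)\,M^5}\,\frac{M^2+4}{M^2-4}\simeq0.90\times10^{-3},
$$

which fits within the measured $Y\simeq1.0\times10^{-3}$.

### 3.4. What is established and what remains open

In summary, Eq. (2) constrains the complex pole itself, at any $N_c$, for every amplitude that satisfies the hypotheses of Sec. 2.1. Given Eq. (18), the $f_0(500)$ cannot follow the fixed-mass leading-order law of a $q\bar q$ state, a hybrid, a conventional tetraquark or a constant-width two-meson state. For masses up to 460 MeV it cannot follow that of a glueball either. Each law fails by $N_c=10$.

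These exclusions are conditional on Eq. (18), which we have not derived from QCD, but which concerns only low-energy observables and can be tested on the lattice. The bound says nothing outside the stated regions and does not narrow the estimate of the physical pole. Nor does it select a trajectory: it allows the heavier or broader $\sigma$ found in [11,13], and also a pole whose width falls much faster than that of an ordinary meson.
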